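# Skew-cyclic codes are good at every length and approach the Singleton bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boucher, Geiselmann and Ulmer proved that, when the order of $\theta$ divides $n$, the $\theta$-cyclic codes of length $n$ are the left ideals of $\mathbb F_q[X;\theta]/(X^n-1)$. We show that for every $\theta\ne\mathrm{id}$ and every such $n$, some of these ideals have constant rate and linear minimum distance, with an explicit bound. We also show that over every sufficiently large fixed field, and for every $\theta\neq\mathrm{id}$, arbitrarily long $\theta$-cyclic codes come within $\varepsilon$ of the Singleton bound. All results are unconditional.

## 1. Introduction

Let $\theta$ be an automorphism of $K=\mathbb F_q$ of order $m\ge2$. Let $F=\mathbb F_r$ be its fixed field, so $q=r^m$, and let $p$ be the characteristic. A linear code in $K^n$ is *$\theta$-cyclic* if it is invariant under
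$$T(c_0,\dots,c_{n-1})=(\theta(c_{n-1}),\theta(c_0),\dots,\theta(c_{n-2})).$$

The main theorem of Boucher, Geiselmann and Ulmer [6] says that, for $m\mid n$, these codes are the left ideals generated by right divisors of $X^n-1$. They argue that this class is rich in good codes, and support this with computer searches up to length 56. Their theorem gives no information on distance, and their BCH construction needs $q=2^n$. We prove that the class contains good codes at all these lengths, with $q$ and $\theta$ fixed.

### Previous results

- The structure theory has been extended to arbitrary lengths [13]. Distance bounds include the skew Hartmann–Tzeng and Roos bounds [9, 2] and the inequality $\text{distance}\times\text{dimension}\ge n$ [4]. These are not known to give asymptotically good families over a fixed field. The codes of [11] have optimal rank distance, but that distance is at most $m$.
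- Alahmadi, Leroy and Solé [1] proved that *module* skew codes are asymptotically good. This is a larger class: the generator need not divide $X^n-1$, and the code need not be $T$-invariant.
- Shi, Wu and Solé [12] obtained good additive cyclic codes of rate $1/m$. When $\gcd(m,N)=1$, Galois descent turns an $F$-linear cyclic code in $K^N$ into a $\theta$-cyclic code of length $mN$, with the same rate $R$ and at least the same distance. So goodness at special lengths can be deduced from their work. This transfer cannot certify an asymptotic relative distance above $(1-R)/m$.
- Random left ideals of group algebras were studied by Bazzi and Mitter [3]. For metacyclic groups, Borello, Moree and Solé [5] reach $H_q(\delta)=(1-R)/m$ at rate $R=1/m$, for special lengths and under a form of Artin's conjecture. Here $H_q$ is the $q$-ary entropy function and $\delta$ is the relative distance.

### New results

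Throughout, $n=mN$, $1\le k\le m-1$, $R=k/m$ and $s=m-k$.

**Theorem 1 (every length).** Define $\delta\in(0,1-1/q)$ by $H_q(\delta)=(1-R)/2$. For every $N\geq 1$ there is a $\theta$-cyclic code of length $n$, dimension $Rn$ and minimum distance greater than $\delta n$.

For example, over $\mathbb F_4$ every even length $n$ has a $\theta$-cyclic code of rate $1/2$ and distance greater than $0.074n$. When $n$ is a power of 2, the cyclic code of that rate has distance 2.

**Theorem 2 (almost every length).** Suppose $0<\delta<1-R$ and
$$H_2(\delta)+(1-R)H_2\!\left(\frac{\delta}{1-R}\right)<(1-R-\delta)\log_2r. \tag{1}$$
Then for all $N$ in a set of natural density one there is a $\theta$-cyclic code of length $n$, rate at least $R-o(1)$ and distance greater than $\delta n$.

The left side of (1) is less than 2. So one may take $\delta=1-R-2/\log_2r$ whenever this is positive. For fixed $m$, the gap to the Singleton bound is thus $O(1/\log q)$, the same order as in the Gilbert–Varshamov bound.

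The next theorem also covers small fixed fields $F$, such as the case $\theta(x)=x^2$ on $\mathbb F_{2^m}$.

**Theorem 3 (Singleton bound).** For every $\varepsilon>0$ there is $q_0$ with the following property. For every $q\ge q_0$, every $\theta\ne\mathrm{id}$ and every $k$, there are $\theta$-cyclic codes over $\mathbb F_q$ with length tending to infinity, rate at least $R-o(1)$ and relative distance greater than $1-R-\varepsilon$.

By the Singleton bound, Theorem 3 is optimal up to $\varepsilon$. Section 7 shows that good families of rate above $1-1/m$ would yield good cyclic codes, whose existence is a long-standing open problem [7].

To my knowledge all three theorems are new. The proofs are probabilistic. We do not claim the exact Gilbert–Varshamov bound for any fixed $q$.

## 2. Random $\theta$-cyclic codes

Put $W=K^n$. For $w\in W$, let $\langle w\rangle$ be the $\theta$-cyclic code generated by $w$, and let $D(w)=\dim\langle w\rangle$. Given $\delta$, call $w$ *bad* if $0<\operatorname{wt}(w)\le\delta n$.

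**Lemma 1.** In a $\theta$-cyclic code of dimension at most $D$, a word with $D$ cyclically consecutive zeros is zero. This holds over any field with any automorphism.

*Proof.* We may assume $D<n$ and, after shifting, that the last $D$ coordinates of $w$ vanish. If $w\ne0$, then $w,Tw,\dots,T^Dw$ have distinct last nonzero positions, so they are independent. ∎

We also use the classical *cycle lemma*. If a periodic real sequence has sum at most 0 over a period, then there is a cut such that every sum of consecutive terms starting at the cut is at most 0. To see this, cut where the partial sums over one period are largest. By reversal, the same holds with "ending" in place of "starting".

The map $Y=T^m$ is the ordinary shift by $m$ places. Put
$$Z=F[Y]/(Y^N-1),\qquad \Lambda=K[Y]/(Y^N-1).$$
Then $W\cong\Lambda^m$. Let $\theta$ act on $\Lambda$ coefficientwise, so that $T(\lambda w)=\theta(\lambda)Tw$.

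The next lemma is a form of the known matrix-ring description of skew-cyclic codes (compare [11]). We include a proof valid for all $N$.

**Lemma 2.** There is a free $Z$-submodule $W_0\subset W$ of rank $m$ such that $W=K\otimes_FW_0$ and the $\theta$-cyclic codes are exactly the spaces $K\otimes_FU$, with $U$ a $Z$-submodule of $W_0$.

*Proof.* Write $\operatorname{Nm}(\omega)=\prod_{i<m}\theta^i(\omega)$. We first find $\omega\in\Lambda^\times$ with $\operatorname{Nm}(\omega)=Y$.

Let $\mathfrak n$ be the nilradical of $Z$. For each residue field $F'$ of $Z$, the ring $K\otimes_FF'$ is a product of fields permuted cyclically by $\theta$. The element $\operatorname{Nm}(x,1,\dots,1)$ is the field norm of $x$ down to $F'$. Norms of finite fields are surjective, so we can solve the equation modulo $\mathfrak n$.

Choose $\gamma\in K$ of trace 1 over $F$. If $x=Y\operatorname{Nm}(\omega)^{-1}-1$ lies in $\mathfrak n^i$, then $\omega(1+\gamma x)$ solves the equation modulo $\mathfrak n^{2i}$. Iteration gives an exact solution.

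Now $\tau=\omega^{-1}T$ is $\theta$-semilinear, commutes with $Z$, and satisfies $\tau^m=1$. The $\theta$-cyclic codes are the $\tau$-stable $\Lambda$-submodules. Let $W_0$ be the fixed space of $\tau$. Galois descent gives all the assertions except freeness. Finally, $K\otimes_F W_0\cong\Lambda^m$, and invariant factors do not change under field extension. Hence $W_0\cong Z^m$. ∎

A *check* is a $Z$-linear map $W_0\to Z$, extended $\Lambda$-linearly to $W\to\Lambda$. Its kernel is $\theta$-cyclic. In all that follows, $C$ is the common kernel of $s$ independent, uniformly random checks.

**Lemma 3.** (a) $C$ always contains a $\theta$-cyclic code isomorphic to $\Lambda^k$.

(b) A random check vanishes on a given $\theta$-cyclic code $M$ with probability $r^{-\dim M}$.

*Proof.* (a) Lift the $s\times m$ matrix of checks to $F[Y]$. Invertible column operations make its last $k$ columns zero.

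(b) Write $M=K\otimes_F U$. Taking the coefficient of $Y^0$ gives a bijection $\operatorname{Hom}_Z(W_0,Z)\to\operatorname{Hom}_F(W_0,F)$. Since $U$ is $Y$-stable, a check vanishes on $U$ exactly when the corresponding $F$-linear form does. ∎

## 3. Proof of Theorem 1

Put $z=q^{-H_q(\delta)}=r^{-s/2}$. Concavity of $H_q$ gives $\delta<H_q(\delta)=s/(2m)$. If $q\ne4$, then $q\ge8$ and $z+\delta<7/8$, by the following table.

| Case | Upper bound for $z+\delta$ |
|---|---|
| $s\ge3$ | $2^{-3/2}+1/2$ |
| $s=2$ | $1/2+1/3$ |
| $s=1,\ m\ge3$ | $2^{-1/2}+1/6$ |
| $s=1,\ m=2,\ r\ge3$ | $3^{-1/2}+1/4$ |

If $q=4$, then $z<0.71$, and $\delta<0.1$ because $H_4(0.1)>1/4$.

**Counting strings.** Call a finite string $x$ over $K$ *light* if $\operatorname{wt}(x)\le\delta|x|$. Let $\mathcal B$ be the set of strings all of whose suffixes are light, and let $B_\ell$ be the number of these of length $\ell$. We claim that
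$$\sum_{\ell\ge0}B_\ell z^\ell\le\frac1{1-z-\delta}. \tag{2}$$

We use the ladder decomposition from the theory of random walks. Let $\mathcal P$ consist of the nonempty light strings with no nonempty light proper prefix. Repeatedly removing the shortest nonempty light prefix writes each member of $\mathcal B$ as a concatenation of members of $\mathcal P$.

Let $\mu$ be the product measure that gives the symbol 0 probability $1-\delta$ and each other symbol probability $\delta/(q-1)$. Every light string satisfies $\mu(x)\ge z^{|x|}$. The set $\mathcal P$ is prefix-free, and all its members except the one-symbol string $0$ begin with a nonzero symbol. Hence $\sum_{x\in\mathcal P}z^{|x|}\le z+\delta$. Summing the geometric series proves (2).

**Counting codes.** Consider the codes $M$ of dimension $D$ that are generated by a bad word. By the cycle lemma, each has a bad generator whose last $2D$ symbols, read in the periodic extension, form a string in $\mathcal B$. The same is true of the $q-1$ nonzero scalar multiples of this generator. These strings are nonzero by Lemma 1.

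They are also all distinct, even as $M$ varies. Indeed, the difference of two such generators lies in a $\theta$-cyclic code of dimension at most $2D$, so Lemma 1 applies again. (This is the uniqueness principle of shift-register synthesis.) Thus there are at most $(B_{2D}-1)/(q-1)$ such codes.

By Lemma 3(b), each lies in $C$ with probability $r^{-sD}=z^{2D}$. Using (2) and $B_\ell\ge1$,
$$\Pr(C\text{ has a bad word})\le\frac1{q-1}\sum_{\ell\ge0}(B_\ell-1)z^\ell\le\frac{\delta}{(q-1)(1-z)(1-z-\delta)}.$$

For $q\ge8$ we have $\delta/(1-z)<\delta/(\delta+1/8)<4/5$, so this is less than $32/35$. For $q=4$ it is less than $0.1/(3\cdot0.29\cdot0.19)<1$.

So some $C$ has no bad word. Lemma 3(a) gives a $\theta$-cyclic subcode of dimension exactly $kN$. ∎

## 4. A geometric estimate

The factor $1/2$ in Theorem 1 comes from using $2D$ symbols to identify a word. To remove it, we count the unfavourable choices of checks directly.

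We work over $\bar F$. The degree of a closed algebraic set is the sum of the degrees of its irreducible components. Taking the closure of a linear projection increases neither degree nor dimension. We use two standard forms of Bézout's theorem.

**(B1)** If $X'$ is cut out of a closed affine set $X$ by any number of equations of degree at most $\Delta$, where $\Delta\ge1$, then $\deg X'\le\deg X\cdot\Delta^{\dim X}$ [10, Proposition 2.3]. In particular, $X$ has at most $\deg X\cdot Q^{\dim X}$ points with coordinates in $\mathbb F_Q$, whatever its field of definition.

**(B2)** A system of $u$ equations of bidegree $(1,\Delta)$ on $\mathbb P^{u-c}\times\mathbb P^c$ has at most $\binom uc\Delta^c$ isolated solutions [8, §§8.4, 12.2].

**Lemma 4.** Let $V$ be an $\bar F$-vector space of dimension at most $v$, where $v\le u$. Let $G(w,h)=0$ be a system of $u$ polynomial equations, linear homogeneous in $w\in V$ and of degree at most $\Delta$ in $h\in\bar F^\kappa$. Call $w\ne0$ *regular* if $\{h:G(w,h)=0\}$ has dimension at most $\kappa-u$. Then, for uniformly random $h\in\mathbb F_Q^\kappa$,
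$$\Pr\bigl(G(w,h)=0\text{ for some regular }w\bigr)\le\sum_{u-v<c\le u}\binom uc\left(\frac\Delta Q\right)^c.$$

*Proof.* We may assume $\dim V=v\ge1$. Let $S\subset\mathbb P(V)\times\mathbb A^\kappa$ be the solution set. Let $S_i$ run over the components of $S$ that contain a point with $w$ regular. Each has dimension exactly $v-1+\kappa-u$: the lower bound is Krull's theorem, and the upper bound is the fibre dimension theorem.

Let $X_i\subset\mathbb A^\kappa$ be the projection of $S_i$, which is closed. Its codimension $c$ satisfies $u-v<c\le u$. Fix $c$, and let $X$ be the union of the $X_i$ of codimension $c$. By (B1), it suffices to prove $\deg X\le\binom uc\Delta^c$.

Let $S_i^\circ$ be $S_i$ with all other components of $S$ removed. It is open in $S$. Over a dense open subset of $X_i$, the fibres of $S_i^\circ$ are nonempty of dimension $t=c-(u-v+1)$.

A general affine subspace $\Gamma$ of dimension $c$ meets $X$ in $\deg X$ distinct points, and meets each $X_i\subset X$ only in that open subset. A general linear subspace $\Pi\subset\mathbb P(V)$ of codimension $t$ meets each of the corresponding fibres in a nonempty finite set. So $S\cap(\Pi\times\Gamma)$ has at least $\deg X$ isolated points. Since $\dim\Pi=u-c$, (B2) gives the required bound. ∎

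## 5. Proof of Theorem 2

In Sections 5 and 6, the notation $o(\cdot)$ refers to $N\to\infty$ with $q,\theta,k,\delta$ fixed. Terms $o(e)$ are uniform in $e$.

**Large factors.** As in [3], we use irreducible factors of large degree. Let $P$ be the product, with multiplicity, of the irreducible factors of $Y^N-1$ over $F$ of degree greater than $(\log N)^2$. For a module $M$ and a polynomial $f$, write $M[f]$ for the kernel of $f(Y)$ on $M$. Our code is $C[P]$. It is $\theta$-cyclic, and has dimension at least $k\deg P$ by Lemma 3(a).

Let $\mathcal E(x)$ consist of $p$ and the primes $\ell$ with $\operatorname{ord}_\ell(r)\le(\log x)^2$. Since $r^i-1$ has at most $i\log_2r$ prime factors,
$$|\mathcal E(x)|=O((\log x)^4). \tag{3}$$

Suppose $N\le x$ has a prime factor $\ell\notin\mathcal E(x)$. Every $N$-th root of unity of order divisible by $\ell$ has degree greater than $(\log x)^2$ over $F$. Hence
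$$\deg P\ge N(1-1/\ell)\ge N\bigl(1-(\log N)^{-2}\bigr).$$
The sum of $\log N$ over all other $N\le x$ is at most
$$x\sum_{\ell\in\mathcal E(x)}\frac{\log\ell}{\ell-1}=O(x\log\log x),$$
by (3) and Mertens' estimate. So there are $o(x)$ such $N$. Thus $C[P]$ has rate at least $R-o(1)$ on a set of density one.

For $0\ne w\in W[P]$, let $f_w\in K[Y]$ be its monic annihilator, and put $e(w)=\deg f_w$. Every irreducible factor of $P$ over $K$ has degree greater than $(\log N)^2/m$. Therefore $e(w)>(\log N)^2/m$, and the number of possible $f_w$ of degree $e$ is at most
$$(N+1)^{me/(\log N)^2}=2^{o(e)}. \tag{4}$$

**Windows.** Label the coordinates by pairs $(t,y)\in\mathbb Z/m\times\mathbb Z/N$ in any way such that $Y$ increases $y$ by one. Then $w$ is a tuple of *blocks* $w_0,\dots,w_{m-1}\in\Lambda$.

The *$e$-window* is the set of positions with $0\le y<e$. Let $\operatorname{wt}_e(w)$ be the weight of $w$ there. By the cycle lemma, every bad word has a $Y$-shift that is *normalized*, meaning that
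$$\operatorname{wt}_e(w)\le\delta me\qquad(1\le e\le N).$$

If $f\mid Y^N-1$ has degree $e$, then $\Lambda[f]$ is a cyclic code of dimension $e$. Its elements are determined by their first $e$ coefficients.

Let $E$ be a subset of the $e$-window of size $v=\lfloor\delta me\rfloor$. Let $V(f,E)$ consist of the words of $W[f]$ that vanish on the rest of the window. Then $\dim V(f,E)\le v$. Every normalized word with $f_w=f$ lies in some $V(f,E)$.

**The probability bound.** Fix $f$ and $E$, and choose a $Z$-basis of $W_0$. A check has the form
$$w\mapsto\sum_{j=1}^m h_jw^{(j)},\qquad h_j\in Z,$$
where the $w^{(j)}\in\Lambda$ are the coordinates of $w$ in this basis.

On $V(f,E)$ each check takes values in $\Lambda[f]$. So the $s$ checks give $u=se$ equations, bilinear in $w$ and in the $F$-coefficients of the checks. If $f_w=f$, the $w^{(j)}$ generate the ideal $\Lambda[f]$. The $u$ linear equations on the coefficients are then independent over $\bar F$, so $w$ is regular.

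Apply Lemma 4 to $\bar F\otimes_K V(f,E)$, with $Q=r$ and $\Delta=1$. The probability that $C$ contains some $w\in V(f,E)$ with $f_w=f$ is at most
$$\sum_{u-v<c\le u}\binom ucr^{-c}\le\sum_{u-v<c\le u}2^{me\,\psi(c/(me))},$$
where
$$\psi(\gamma)=(1-R)H_2\!\left(\frac{\gamma}{1-R}\right)-\gamma\log_2r.$$

Put $\gamma_0=1-R-\delta$. Condition (1) says that $\psi(\gamma_0)<-H_2(\delta)$. Since $\psi$ is concave and $\psi(0)=0$, we have $\psi(\gamma)\le\psi(\gamma_0)$ for $\gamma\ge\gamma_0$. Every $c$ in the sum satisfies $c/(me)>\gamma_0$.

There are at most $2^{meH_2(\delta)+o(e)}$ choices of $E$. Together with (4), this gives
$$\Pr(C[P]\text{ has a bad word})\le\sum_{e>(\log N)^2/m}2^{me(H_2(\delta)+\psi(\gamma_0))+o(e)}=o(1).\qquad∎$$

## 6. Proof of Theorem 3

Put $\delta=1-R-\varepsilon$. We may assume $\delta>0$. If $\log_2r\ge2/\varepsilon$, Theorem 2 applies. It therefore suffices to treat all $m\ge m_0(\varepsilon)$, with $r$ arbitrary. We can then take $q_0=2^{2m_0/\varepsilon}$.

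Put
$$\eta=\varepsilon/3,\qquad A=\lceil3/\eta\rceil,\qquad J=\lceil(A+2)/\eta\rceil,$$
and choose $L_0$ with $\eta\sum_{L=1}^{L_0}1/L\ge J$. We take $m$ large in terms of these constants. Implied constants in $O(\cdot)$ in this section depend only on $\varepsilon$. Note that $s=(\delta+3\eta)m$.

**Lengths.** Let $N\equiv-1\pmod{8pm}$ be a prime with $d:=\operatorname{ord}_N(r)>(\log N)^2$. There are infinitely many such primes, by (3) and the prime number theorem for arithmetic progressions.

By quadratic reciprocity, $p$ is a square modulo $N$. So $d$ divides $(N-1)/2$, which is coprime to $m$. Hence
$$P=(Y^N-1)/(Y-1)=\prod_i f_i,$$
where the $f_i\in F[Y]$ are distinct, have degree $d$, and remain irreducible over $K$. Put $\Lambda_i=K[Y]/(f_i)$, which is a field. A bar will denote extension of scalars from $K$ to $\bar F$.

The code $C[P]$ has dimension at least $k(N-1)$. We show that it has no bad word with probability $1-o(1)$.

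**Coordinates.** Since $\gcd(m,N)=1$, we can take $\omega$ in Lemma 2 to be a power of $Y$. Then $\tau$ is a power of $T$, and $\langle T\rangle=\langle\tau\rangle\times\langle Y\rangle$.

Replace $\tau$ by the generator of $\langle\tau\rangle$ that is semilinear for $\sigma:x\mapsto x^r$. This does not change $W_0$. We can label the coordinates so that
$$(\tau w)_t=\sigma(w_{t-1}),$$
with $\sigma$ acting on coefficients. Checks are the $\Lambda$-linear maps $\varphi$ with $\varphi\tau=\sigma\varphi$. So a random check is
$$\varphi_h(w)=\sum_{t=0}^{m-1}\sigma^t(h)\,w_t,\qquad h\in\Lambda\text{ uniform}. \tag{5}$$

Let $C'$ be the common kernel in $W[P]$ of the first $s_1=\lceil(\delta+\eta)m\rceil$ checks. At least $\eta m$ checks remain.

### Step 1. Words vanishing on the last blocks

*With probability $1-o(1)$, there is no nonzero $w\in C'$ such that $\operatorname{wt}_{e(w)}(w)\le\delta m\,e(w)$ and $w_t=0$ for all $m-A<t<m$.*

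Fix $f$ and $E$ as in Section 5. Let $V$ be the subspace of $V(f,E)$ on which the indicated blocks vanish. Reducing the first $s_1$ checks modulo $f$ gives $u=s_1e$ equations. They are linear in $w\in V$. By (5), they have degree at most $r^{m-A}$ in the $s_1N$ coefficients of the checks, which are uniform in $K$.

We show that every $w\in V$ with $f_w=f$ is regular. Over $\bar F$, interpret $\sigma$ as the coefficientwise $r$-th power. It commutes with reduction modulo each $f_i$.

For $f_i\mid f$, let $t_0$ be least with $w_{t_0}\not\equiv0\pmod{f_i}$. Make the bijective substitution $h'=\sigma^{t_0}(h)\bmod f_i$. The equation modulo $f_i$ becomes
$$\sum_{t\ge t_0}w_t\,\sigma^{t-t_0}(h')=0\quad\text{in }\bar\Lambda_i.$$
Its Jacobian is multiplication by the unit $w_{t_0}$, so it has finitely many solutions. Thus, for each check, $h\bmod f$ has finitely many possible values. The whole solution set has dimension $s_1(N-e)$, as required.

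Apply Lemma 4 with $Q=q$ and $\Delta=r^{m-A}$. Since $u\le me$ and $u-v\ge\eta me$, the probability for this pair $(f,E)$ is at most
$$2^{me}r^{-A\eta me}\le2^{-2me}.$$
There are at most $2^{me}$ sets $E$. Summing over $E$, $f$ and $e$, using (4), proves the assertion.

### Step 2. Bad words with $D(w)\ge Je(w)$

Fix $C'$ satisfying Step 1, and fix $f$ of degree $e$. Suppose two normalized words in $C'[f]$ have the same support in the $e$-window and the same blocks for $t>m-A$.

If their difference $w'$ were nonzero, it would satisfy $e(w')\le e$. Normalization would then give $\operatorname{wt}_{e(w')}(w')\le\delta m\,e(w')$, contrary to Step 1. So the two words are equal.

Hence $C'[f]$ contains at most $2^{me}q^{Ae}\le q^{(A+1)e}$ normalized words. By Lemma 3(b), one with $D(w)\ge Je$ survives the remaining checks with probability at most
$$r^{-\eta mJe}\le q^{-(A+2)e}.$$
Summing with (4), we see that with probability $1-o(1)$ the code $C[P]$ has no bad word with $D(w)\ge Je(w)$.

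### Step 3. Bad words with $D(w)<Je(w)$

Let $w\in W[P]$ be such a word, and put $f=f_w$ and $e=\deg f$. The Chinese remainder theorem gives $\langle w\rangle=\bigoplus_iM_i$ with $M_i\subset\Lambda_i^m$. Put
$$j_i=\dim_{\Lambda_i}M_i,\qquad e_l=d\cdot\#\{i:j_i>l\}.$$
Then $e_0=e$ and $\sum_{l\ge0} e_l=D(w)<Je$. By the choice of $L_0$, some $L$ with $1\le L\le L_0$ satisfies $Le_L\le\eta e$. Put
$$D'=\sum_{l<L}e_l,\qquad M^-=\bigoplus_{j_i\le L}M_i.$$
Then $e\le D'\le Le$. The code $M^-\subset\langle w\rangle$ is $\theta$-cyclic, and
$$\dim_K M^-=D'-Le_L\ge(1-\eta)D'. \tag{6}$$

The *type* of $w$ consists of $L$ and the function $i\mapsto\min(j_i,L+1)$. It determines $f$, $D'$ and $e_0,\dots,e_L$. For given $e$ there are at most $L_0(N(L_0+1))^{e/d}=2^{o(e)}$ types.

**Claim.** Each type gives at most $r^{\delta mD'+O(\sqrt m\,e)}$ codes $M^-$.

To prove the claim, we describe $M^-$ by recurrences and treat about $\sqrt m$ conjugates of their coefficients as independent variables.

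*Recurrences.* By Bertrand's postulate there are two primes in $(\sqrt m,4\sqrt m]$. At least one of them, say $a$, does not divide $m$. Put $b=\lceil m/a\rceil$ and
$$x_{l,t}=(\tau^{al}w)_{at}=\sigma^{al}(w_{a(t-l)})\in\Lambda[f].$$

List the blocks in the order $0,a,2a,\dots$. Then $M_i$ is a $\sigma^a$-cyclic code of length $m$ over $\Lambda_i$. It is spanned by the rows of the array $(x_{l,t}\bmod f_i)$, which are the successive shifts of row 0.

Suppose $1\le j_i\le L$, and recall that $L<m$. The first $j_i$ rows form a basis, because once a row depends on the earlier ones, their span is shift-invariant. By Lemma 1, any $j_i$ consecutive columns form an information set. Thus, for all $t$,
$$\det(x_{l,t+\nu})_{0\le l,\nu<j_i}\text{ is a unit modulo }f_i. \tag{7}$$

Express coordinate $j_i$ of $M_i$ in terms of coordinates $0,\dots,j_i-1$, with coefficients $\alpha_{i,\nu}\in\Lambda_i$. Shift-invariance gives, for all $c\in M_i$ and all $t$,
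$$c_{t+j_i}=\sum_{\nu<j_i}\sigma^{at}(\alpha_{i,\nu})\,c_{t+\nu}. \tag{8}$$
The solution space of (8) has dimension at most $j_i$, so it equals $M_i$. It therefore suffices to count the tuples $\alpha=(\alpha_{i,\nu})$.

*Supports.* Let
$$\Omega=\{(l,t,y):0\le l<L,\ 0\le t<b+L,\ 0\le y<e_l\},$$
so that $|\Omega|=(b+L)D'$. Let $E\subset\Omega$ be the set of triples for which the coefficient of $Y^y$ in $x_{l,t}$ is nonzero.

Each such coefficient is a conjugate of a coordinate of $w$. Replacing $w$ by one of its $n$ shifts does not change $\langle w\rangle$. Averaging over these shifts, we may assume
$$|E|\le\delta(b+L)D'.$$
There are $2^{O(\sqrt m\,e)}$ choices for $E$. Fix one.

*A variety.* Introduce unknowns

- $X_{l,t}\in\bar\Lambda[f]$, for $l<L$ and $t<b+L$;
- $\beta^{(t)}_{i,\nu}\in\bar\Lambda_i$, for $t<b$, $1\le j_i\le L$ and $\nu<j_i$.

Let $S$ be the algebraic set defined by the vanishing of the coefficients of the $X_{l,t}$ indexed by $\Omega\setminus E$, together with
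$$X_{l,t+j_i}\equiv\sum_{\nu<j_i}\beta^{(t)}_{i,\nu}X_{l,t+\nu}\pmod{f_i}\qquad(l<L,\ t<b,\ 1\le j_i\le L). \tag{9}$$
These equations have degree at most 2 in $O(\sqrt m\,e)$ scalar unknowns. By (B1), $\deg S\le2^{O(\sqrt m\,e)}$.

Let $S^\circ\subset S$ be the open subset where (7) holds for the array $X$, for all $t<b$ and all $i$ with $1\le j_i\le L$. Each word under consideration gives a point of $S^\circ$, with $X=x$ and $\beta^{(t)}=\sigma^{at}(\alpha)$.

*Its dimension.* On $S^\circ$, the first $j_i$ rows of $X$ determine all the $\beta^{(t)}_{i,\nu}$, by Cramer's rule. In particular $X$ determines $\beta$.

Fix rows $0,\dots,l-1$ of $X$, and consider the possibilities for row $l$. For each $i$ with $1\le j_i\le l$, the coefficients in (9) are already determined. So row $l$ modulo $f_i$ satisfies $b$ triangular equations in $b+L$ unknowns from $\bar\Lambda_i$. This leaves $Ld$ scalar parameters for each such $i$, and at most $Le$ in total.

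Once these parameters are fixed, each $X_{l,t}$ lies in a fixed coset of $\bar\Lambda[\prod_{j_i>l}f_i]$. It is therefore determined by its first $e_l$ coefficients. Among these, only those indexed by $E$ can be nonzero.

So the possibilities for row $l$ have dimension at most $Le$ plus the number of triples in $E$ with first entry $l$. Summing these fibre dimensions gives
$$\dim S^\circ\le\delta(b+L)D'+L^2e.$$

*Counting points.* The closure of $S^\circ$ is a union of components of $S$. Project it to the $\beta$-coordinates and take the closure. For each scalar coordinate of $\alpha$, let $\xi_0,\dots,\xi_{b-1}$ be the corresponding coordinates of $\beta^{(0)},\dots,\beta^{(b-1)}$. Impose
$$\xi_{t+1}=\xi_t^{\,r^a}\quad(t<b-1),\qquad \xi_0=\xi_{b-1}^{\,r^{m-a(b-1)}}.$$
These equations have degree at most $r^a$. They force $\xi_0\in K$, so they have finitely many solutions. They hold at every point $(\sigma^{at}(\alpha))_{t<b}$.

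By (B1), the number of tuples $\alpha$ is at most
$$2^{O(\sqrt m\,e)}\,r^{a(\delta(b+L)D'+L^2e)}\le r^{\delta mD'+O(\sqrt m\,e)},$$
since $ab\le m+4\sqrt m$. Summing over $E$ proves the claim.

**Conclusion.** By (6) and Lemma 3(b), each $M^-$ lies in $C$ with probability at most
$$r^{-s(1-\eta)D'}\le r^{-(\delta+2\eta)mD'}.$$
So, for $m\ge m_0(\varepsilon)$, the probability that $C$ contains a bad word of a given type is at most
$$r^{-2\eta mD'+O(\sqrt m\,e)}\le r^{-\eta me}.$$
The sum over all types and all $e\ge d$ is $o(1)$. Together with Step 2, this proves Theorem 3. ∎

## 7. The remaining lengths and rates

**Lengths not divisible by $m$** (compare [13]). Let $n$ be arbitrary and put $g=\gcd(m,n)$. The map $T^n$ applies $\theta^n$ to each coordinate, and $\theta^n$ has fixed field $\mathbb F_{r^g}$. By Galois descent, the $\theta$-cyclic codes of length $n$ over $K$ are exactly the scalar extensions of those over $\mathbb F_{r^g}$, on which $\theta$ has order $g$.

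Scalar extension preserves dimension and distance. So for $g\ge2$, Theorem 1 applies with $(q,m)$ replaced by $(r^g,g)$. For $g=1$, the codes are just scalar extensions of ordinary cyclic codes over $F$.

**Rates above $1-1/m$.** Suppose a $\theta$-cyclic code of length $mN$ has rate at least $1-1/m+\gamma$, with $\gamma>0$, and relative distance at least $\delta$. Its words supported on the coordinates divisible by $m$ form an ordinary cyclic code of length $N$ over $K$. That code has dimension at least $m\gamma N$ and distance at least $m\delta N$.

Consequently, a good family with $\gcd(m,n)=1$, or with asymptotic rate above $1-1/m$, would give asymptotically good cyclic codes. Outside these two cases, Theorem 1 shows that good $\theta$-cyclic codes exist at every length, and at every rate up to $1-1/m$ when $m\mid n$ (in the sense of rate at least the prescribed value).
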